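# The spectral sequence of a partial smash product: non-unital domains, cup products and exact width

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alvares, Alves and Redondo constructed a spectral sequence for the Hochschild cohomology of a partial smash product whose domains are generated by central idempotents. We extend it to a class of graded algebras containing all partial smash products with flat idempotent domains, and we prove that it is multiplicative. In the original setting we determine, for every group, exactly which columns and differentials can be nonzero. This rests on the formula
$$\operatorname{cd}^{\rm par}_KG=\max\{\operatorname{cd}_KG,\ \operatorname{hd}_KG+n\}\qquad(|G|=\aleph_n),$$
which disproves two conjectures of Alves, Dokuchaev and Kochloukova.

## 1. Introduction

Throughout, $K$ is a nonzero commutative ring and $\otimes=\otimes_K$. Algebras are associative, unital and projective over $K$. Thus $HH^*(S,M)=\operatorname{Ext}^*_{S^e}(S,M)$.

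Let $G$ be a group and let $\Lambda=K_{\rm par}G$ be its partial group algebra. The commuting idempotents $e_g=[g][g^{-1}]$ generate a subalgebra $B$. We have $[g]e_h=e_{gh}[g]$, $[g][h]=e_g[gh]$ and $\Lambda=B\rtimes G$ [E, DE]. The rule $[g]\cdot b=[g]b[g^{-1}]$ makes $B$ a $\Lambda$-module, and one defines
$$H^*_{\rm par}(G,V)=\operatorname{Ext}^*_\Lambda(B,V),\qquad \operatorname{cd}^{\rm par}_KG=\operatorname{pd}_\Lambda B.$$
The ordinary cohomological and homological dimensions are denoted by $\operatorname{cd}_KG$ and $\operatorname{hd}_KG$.

### Previous results

Let $S=A\rtimes G$ be a partial smash product over a field. Suppose that the action is *unital*, meaning that each domain $D_g$ is generated by a central idempotent. The main theorem of [AAR] gives a spectral sequence
$$E_2^{p,q}=H^p_{\rm par}(G,HH^q(A,M))\ \Longrightarrow\ HH^{p+q}(S,M).\tag{1}$$

Dokuchaev and Jerez extended (1) to unital twisted partial actions [DJ1]. The most general version I know for group gradings is due to Jerez [J2]. It holds for *epsilon-strongly graded* algebras $S=\bigoplus S_g$. These satisfy $S_gS_{g^{-1}}S_g=S_g$, and each ideal $S_gS_{g^{-1}}$ of $A=S_1$ is generated by a central idempotent. There are also versions for partial actions of cocommutative Hopf algebras [DJ2] and for unital actions of inverse monoids [DKS2]. When applied to partial group actions, all of these require unital domains.

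For global actions, multiplicativity is known, even for faithfully flat Hopf–Galois extensions [HG].

The number of columns of (1) is governed by $\operatorname{cd}^{\rm par}_KG$. Working over a field, Alves, Dokuchaev and Kochloukova proved $\operatorname{cd}^{\rm par}_KG\ge \operatorname{cd}_KG$. They conjectured equality for all groups [ADK, Conjecture D]. In particular, they conjectured that the kernel of the augmentation $\Lambda\to B$ is projective for all free groups [ADK, Conjecture E]. Jerez proved the equality for countable groups [J1].

### New results

For a $G$-graded algebra $S$, put $A=S_1$ and $D_g=S_gS_{g^{-1}}$. The grading is *symmetric* if $S_gS_{g^{-1}}S_g=S_g$ for all $g$. The $D_g$ are then commuting idempotent ideals (see §2), and we write $D_F=\prod_{g\in F}D_g$ for finite $F\subseteq G$. A *monomial* is an $A$-bimodule of the form $S_{g_1}\cdots S_{g_n}\subseteq S$.

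**Definition.** A symmetric grading is *admissible* if multiplication $S_g\otimes^{\mathbf L}_AY\to S_gY$ is a quasi-isomorphism for every $g\in G$ and every monomial $Y$.

Section 2 shows that admissible gradings include:

- all epsilon-strong gradings, and all nearly epsilon-strong gradings in the sense of [NO];
- all partial smash products whose domains are idempotent and flat on both sides.

The second class contains the smash products of all partial actions on von Neumann regular algebras. It also contains the algebraic crossed products of all $C^*$-algebraic partial actions on unital $C^*$-algebras.

Let $\mathcal L$ be the category whose objects are the finite sets $F\subseteq G$ containing $1$. A morphism $F\to F'$ is an element $g\in G$ with $gF\subseteq F'$, and composition is multiplication. A *coefficient system* is a functor $\mathcal V:\mathcal L\to K\text{-Mod}$. In §3 we extend $H^*_{\rm par}(G,-)$ from $\Lambda$-modules to coefficient systems.

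**Theorem A.** *Let $S$ be admissibly graded and let $M$ be an $S$-bimodule.*

1. *The modules $\mathcal H^q_M(F)=\operatorname{Ext}^q_{A^e}(D_F,M)$ form a coefficient system. There is a first quadrant spectral sequence, natural in $M$,*
$$E_2^{p,q}=H^p_{\rm par}(G,\mathcal H^q_M)\ \Longrightarrow\ HH^{p+q}(S,M).\tag{2}$$
2. *If $S$ is epsilon-strongly graded, then (2) is isomorphic to (1) from $E_2$ on.*
3. *Every bimodule map $M\otimes_SN\to L$ induces a pairing of these spectral sequences. It is the cup product (7) on $E_2$ and the Hochschild cup product on the abutment. In particular, for $M=S$, both (1) and (2) are spectral sequences of algebras.*

The change of coefficients is necessary. Example 4 shows that (1) itself is false for a five-dimensional admissible partial smash product.

Let $\nu(G)$ be the least integer $n\ge0$ with $|G|\le\aleph_n$, or $\infty$ if there is none. Put
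$$w_K(G)=\max\{\operatorname{cd}_KG,\ \operatorname{hd}_KG+\nu(G)\}.$$

**Theorem B.** *Let $G$ be any group and put $w=w_K(G)$.*

1. *We have $\operatorname{cd}^{\rm par}_KG=w$. Hence, in (1), $E_2^{p,q}=0$ for $p>w$, and $d_r=0$ for every $r\geq2$ with $r>w$.*
2. *Both bounds are optimal. For each integer $0\le p\le w$, some unital partial smash product by $G$ has a bimodule with $E_2^{p,0}\neq0$. For each integer $2\le r\le w$, some unital partial smash product by $G$ has a bimodule with $d_r\ne0$.*

**Corollary C.** *A free group of rank $\aleph_n$ has partial cohomological dimension $n+1$. Thus Conjectures D and E of [ADK] are false over every field. The equality in Conjecture D holds for $G$ if and only if $\operatorname{cd}_KG\ge\operatorname{hd}_KG+\nu(G)$.*

The corollary follows from Theorem B because nontrivial free groups have $\operatorname{cd}_K=\operatorname{hd}_K=1$. In particular, the free group of rank $2^{\aleph_0}$ has partial cohomological dimension $2$ exactly when the continuum hypothesis holds.

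## 2. Admissible gradings

Let $S$ be symmetrically graded. The following observations go back to Exel [E]. We have
$$S_{g^{-1}}S_{gh}=S_{g^{-1}}S_gS_{g^{-1}}S_{gh}\subseteq S_{g^{-1}}S_gS_h\subseteq S_{g^{-1}}S_{gh},$$
so equality holds throughout. Symmetrically, $S_gS_hS_{h^{-1}}=S_{gh}S_{h^{-1}}$. Hence $S_gD_h$ and $D_{gh}S_g$ both equal $S_{gh}S_{h^{-1}}$. It follows that
$$S_gD_h=D_{gh}S_g,\qquad D_gD_h=D_hD_g,\qquad D_g^2=D_g.$$
Also $S_gS=D_gS_gS\subseteq D_gS\subseteq S_gS$. Therefore
$$S_xD_FS=D_{xF}D_xS=D_{xF}S\qquad(x\in G,\ F\in\mathcal L).\tag{3}$$

If $S$ is admissible, induction on the length of $X$ gives
$$X\otimes_A^{\mathbf L}Y\simeq XY\qquad\text{for all monomials }X,Y.\tag{4}$$

**Proposition 1.** *A grading is admissible in each of the following cases.*

(a) *$s\in D_gs$ for all $g\in G$ and $s\in S_g$.*

(b) *The grading is symmetric, and all $S_g$ and $D_g$ are flat as left and as right $A$-modules.*

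*Proof.* Condition (a) also implies symmetry. Let $N$ be the kernel of multiplication $S_g\otimes_AS\to S$. It suffices to show that $S_g$ is right flat and $N=0$. Indeed, $S_g\otimes_AY$ then embeds in $S_g\otimes_AS$, and hence in $S$.

If $\sum x_i\otimes y_i\in N$, $s\in S_g$ and $t\in S_{g^{-1}}$, then
$$st\sum x_i\otimes y_i=s\otimes t\sum x_iy_i=0.$$
Thus $D_gN=0$.

(a) Every finite subset of $S_g$ has a common left identity in $D_g$. To see this, suppose that $u$ fixes $x_1,\dots,x_{k-1}$ and that $v$ fixes $x_k-ux_k$. Then $u+v-vu$ fixes $x_1,\dots,x_k$. Consequently $N=D_gN=0$.

Now suppose $\sum x_ia_i=0$ with $x_i\in S_g$ and $a_i\in A$. Choose a left identity $\sum s_jt_j$ for the $x_i$, with $s_j\in S_g$ and $t_j\in S_{g^{-1}}$. Then $x_i=\sum_js_j(t_jx_i)$ and $\sum_i(t_jx_i)a_i=0$. This is the equational criterion for flatness.

(b) Since $D_g=D_g^2$ and $D_gN=0$, we have $D_g\otimes_AN=0$. By right flatness of $D_g$, the map
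$$D_g\otimes_AS_g\otimes_AS\to D_g\otimes_AS$$
is injective. Left flatness of $S_g$ and $S$ identifies this map with multiplication $S_g\otimes_AS\to D_gS$. So $N=0$. ∎

Epsilon-strong and nearly epsilon-strong gradings satisfy (a); see [NO].

Next consider a partial action with idempotent domains $D_g$. Its smash product $S=\bigoplus D_g\#g$ is associative [DE] and symmetrically graded, with $S_gS_{g^{-1}}=D_g$. Moreover, $S_g\cong D_g$ as a left $A$-module and $S_g\cong D_{g^{-1}}$ as a right $A$-module. So (b) applies whenever the domains are flat on both sides.

All ideals of a von Neumann regular algebra are idempotent and flat. The same is true of a closed ideal $D$ in a unital $C^*$-algebra, by a known factorization argument (cf. [W]). Given $\sum a_ix_i=0$ with $x_i\in D$, put $z=(\sum x_i^*x_i)^{1/4}\in D$. Since $\|x_if(z)\|\le\|z^2f(z)\|$ for continuous $f$, the limits $y_i=\lim_k x_i(z+1/k)^{-1}$ exist in $D$. They satisfy $x_i=y_iz$ and $\sum a_iy_i=0$. This proves idempotence and left flatness. Taking adjoints gives right flatness.

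## 3. Construction of the spectral sequence

### Cohomology of coefficient systems

Write $|\tau|$ for the set of entries of a tuple $\tau$. Let $\Sigma_p$ be the set of tuples $\sigma=(1,g_1,\dots,g_p)$. These represent the $G$-orbits in $G^{p+1}$. For $i\geq1$, let $\sigma^i$ be $\sigma$ with $g_i$ omitted, and put $\sigma^0=g_1^{-1}(g_1,\dots,g_p)$.

For a coefficient system $\mathcal V$, set $C^p(\mathcal V)=\prod_{\sigma\in\Sigma_p}\mathcal V(|\sigma|)$. For $c\in C^{p-1}(\mathcal V)$, define
$$(\delta c)(\sigma)=\mathcal V(g_1)c(\sigma^0)+\sum_{i=1}^p(-1)^i\,\mathcal V(1)c(\sigma^i).$$
Here $g_1:|\sigma^0|\to|\sigma|$ and $1:|\sigma^i|\to|\sigma|$ are morphisms of $\mathcal L$. We denote the cohomology of this complex by $H^*_{\rm par}(G,\mathcal V)$. The use of such coefficients is modelled on Loganathan's treatment of inverse semigroup cohomology [L].

Put $e_F=\prod_{g\in F}e_g$. A $\Lambda$-module $V$ defines a coefficient system $\underline V(F)=e_FV$, in which $g:F\to F'$ acts by $v\mapsto e_{F'}[g]v$. The next lemma is a form of the cochain description in [DKS1].

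**Lemma 2.** *There is a projective resolution $\mathbb B\to B$ with $\operatorname{Hom}_\Lambda(\mathbb B,V)\cong C^\bullet(\underline V)$, naturally in $V$. Hence $H^*_{\rm par}(G,\underline V)=H^*_{\rm par}(G,V)$.*

*Proof.* Put
$$\mathbb B_p=\bigoplus_{\tau\in G^{p+1}}\tau\otimes e_{|\tau|}B,\qquad [g](\tau\otimes b)=g\tau\otimes[g]b[g^{-1}].$$
The differential is the alternating sum of omissions of entries, and the augmentation is $x\otimes b\mapsto b$. Inserting $1$ as a first entry is a $K$-linear contraction of the augmented complex.

Let $\sigma\in\Sigma_p$ and $F=|\sigma|$. The projective module $\Lambda e_F=\bigoplus_xe_{xF}B[x]$ is isomorphic to the summand indexed by the orbit of $\sigma$, via $b[x]\mapsto x\sigma\otimes b$. Evaluation on the generators $\sigma\otimes e_F$ gives the required isomorphism of complexes. ∎

### Induced bimodules

From now until the end of §4, $S$ is admissible. For a $G$-set $X$, make $K[X]\otimes S$ an $S$-bimodule by
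$$s(x\otimes u)t=gx\otimes sut\qquad(s\in S_g).$$
There is a bimodule map, natural in $X$ and $Y$,
$$\begin{aligned}(K[X]\otimes S)\otimes_S(K[Y]\otimes S)&\longrightarrow K[X\times Y]\otimes S,\\ (x\otimes u)\otimes(y\otimes v)&\longmapsto(x,gy)\otimes uv\qquad(u\in S_g).\end{aligned}\tag{5}$$

For $F\in\mathcal L$, the identities of §2 show that
$$T_F=\bigoplus_{x\in G}x\otimes D_{xF}S$$
is a sub-bimodule of $KG\otimes S$. A morphism $g:F\to F'$ gives a bimodule map
$$T(g):T_{F'}\to T_F,\qquad x\otimes u\mapsto xg\otimes u,$$
because $xgF\subseteq xF'$. So $T$ is a contravariant functor on $\mathcal L$.

**Lemma 3.**

(a) *We have $S\otimes_A^{\mathbf L}D_F\otimes_A^{\mathbf L}S\simeq T_F$. Consequently $\operatorname{Ext}^*_{S^e}(T_F,M)\cong\operatorname{Ext}^*_{A^e}(D_F,M)$.*

(b) *We have $\operatorname{Tor}_i^S(T_F,T_{F'})=0$ for $i>0$, and (5) induces an isomorphism*
$$T_F\otimes_ST_{F'}\cong\bigoplus_{x,y\in G}(x,y)\otimes D_{xF}D_{yF'}S.$$

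*Proof.* (a) By (4), $S_x\otimes^{\mathbf L}_AD_F\otimes^{\mathbf L}_AS_z\simeq S_xD_FS_z\subseteq S_{xz}$. For fixed $x$, the sum of these submodules over $z$ is direct. By (3), it equals $D_{xF}S$. Hence the bimodule map
$$s\otimes d\otimes t\mapsto x\otimes sdt\qquad(s\in S_x)$$
gives the asserted quasi-isomorphism.

If $Y\to D_F$ is a projective $A^e$-resolution, it follows that $S\otimes_AY\otimes_AS$ is a projective $S^e$-resolution of $T_F$. Adjunction gives the statement about Ext.

(b) By (a),
$$T_F\otimes_S^{\mathbf L}T_{F'}\simeq\bigoplus_{x,h}S_x\otimes^{\mathbf L}_AD_F\otimes^{\mathbf L}_AS_h\otimes^{\mathbf L}_AD_{F'}\otimes^{\mathbf L}_AS.$$
By (4) and (3), the $(x,h)$ summand is concentrated in degree zero, where it equals
$$S_xD_FS_hD_{F'}S=S_xD_{F\cup hF'}S=D_{xF}D_{xhF'}S.$$
The map (5) identifies it with the summand indexed by $(x,xh)$. ∎

### Proof of Theorem A(1)

By Lemma 3(a), $\mathcal H^q_M(F)=\operatorname{Ext}^q_{S^e}(T_F,M)$. This is a covariant functor of $F$.

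Define $S$-bimodules
$$P_p=\bigoplus_{\tau\in G^{p+1}}\tau\otimes D_{|\tau|}S\ \subseteq\ K[G^{p+1}]\otimes S.$$
Take the alternating sum of omissions as differential, with augmentation $x\otimes u\mapsto u$. Since $D_1=A$, the map $\tau\otimes u\mapsto(1,\tau)\otimes u$ is a well-defined $K$-linear contraction of the augmented complex. Thus $P\to S$ is a resolution.

Decomposing into orbits gives
$$P_p\cong\bigoplus_{\sigma\in\Sigma_p}T_{|\sigma|},$$
where $x\otimes u\in T_{|\sigma|}$ corresponds to $x\sigma\otimes u$. On this summand, the zeroth face is $T(g_1)$ and the other faces are of the form $T(1)$.

Let $M\to\mathcal I^\bullet$ be an injective bimodule resolution. The total complex of $\operatorname{Hom}_{S^e}(P_p,\mathcal I^q)$ computes $HH^*(S,M)$. Filtering by $p$ gives
$$E_1^{p,q}=\operatorname{Ext}^q_{S^e}(P_p,M)=C^p(\mathcal H^q_M),\qquad d_1=\delta.$$
This proves (2). ∎

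### Proof of Theorem A(2)

Write $D_g=1_gA$, where $1_g=\sum s_it_i$ with $s_i\in S_g$ and $t_i\in S_{g^{-1}}$. Put $1_F=\prod_{g\in F}1_g$. We have $s1_h=1_{gh}s$ for $s\in S_g$.

In [AAR, J2], the module $M^A=\operatorname{Hom}_{A^e}(A,M)$ carries the $\Lambda$-action $[g]m=\sum s_imt_i$, under which $e_g$ acts as $1_g$. The sequence (1) is the Grothendieck spectral sequence of the functors $(-)^A$ and $\operatorname{Hom}_\Lambda(B,-)$.

Evaluation at $1\otimes1_F$ identifies $\operatorname{Hom}_{S^e}(T_F,M)$ with $1_FM^A$. For $g:F\to F'$, we have in $T_F$
$$g\otimes1_{F'}=1_{F'}\sum_i s_i(1\otimes1_F)t_i.$$
So $g$ acts by $m\mapsto1_{F'}[g]m$. Thus $\mathcal H^0_M=\underline{M^A}$, naturally in $M$. Applying this to $\mathcal I^\bullet$ and taking cohomology gives $\mathcal H^q_M=\underline{HH^q(A,M)}$. By Lemma 2, our double complex is $\operatorname{Hom}_\Lambda(\mathbb B_p,(\mathcal I^q)^A)$.

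Let $(\mathcal I^q)^A\to\mathcal J^{\bullet,q}$ be a Cartan–Eilenberg injective resolution. Filter the total complex of $\operatorname{Hom}_\Lambda(\mathbb B_a,\mathcal J^{b,q})$ by $a+b$. It receives filtered maps from our double complex and from the Grothendieck double complex $\operatorname{Hom}_\Lambda(B,\mathcal J^{b,q})$. On $E_2$, these maps are the usual balancing isomorphisms for $\operatorname{Ext}^p_\Lambda(B,HH^q(A,M))$. Hence the two spectral sequences agree from $E_2$ on. ∎

**Example 4.** Let $K$ be a field of characteristic different from $2$, and let $A$ be the algebra of upper triangular $2\times2$ matrices. Let $G=\{1,g\}$ act partially by the identity map of $D_g=\{a:a_{11}=0\}$. This ideal is idempotent and $A$ is hereditary, so $S=A\rtimes G$ is admissible. The map $a\#1+d\#g\mapsto(a+d,a-d)$ gives
$$S\cong\{(a,b)\in A\times A:a_{11}=b_{11}\}.$$

Let $V_1$ and $V_2$ be $K^2$, with $S$ acting through the first and second projection respectively. The first basis vector spans a copy of the same simple module $L$ in each. Put $U=V_1/L$.

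The module $V_1\cong S(e_{22},0)$ is projective. Moreover, $\operatorname{Hom}_S(V_1,V_2)=0$ and $\operatorname{Hom}_S(L,V_2)=K$. Hence $\operatorname{Ext}^1_S(U,V_2)=K$. Over $A$, the module $V_2$ is injective with socle $L\not\cong U$, so $\operatorname{Ext}^*_A(U,V_2)=0$. For $M=\operatorname{Hom}_K(U,V_2)$, we obtain
$$HH^q(A,M)=0\ \text{ for all }q,\qquad HH^1(S,M)=K.$$
So no spectral sequence of the form (1) exists here.

## 4. Products

Fix a bimodule map $\mu:M\otimes_SN\to L$. For $\phi\in\mathcal H^q_M(F)$ and $\psi\in\mathcal H^{q'}_N(F)$, define $\phi\psi$ to be the composite
$$D_F\simeq D_F\otimes_A^{\mathbf L}D_F\xrightarrow{\phi\otimes\psi}(M\otimes_A^{\mathbf L}N)[q+q']\xrightarrow{\mu}L[q+q'].$$
For $F=\{1\}$, this is the Hochschild cup product over $A$.

By Lemma 3(b), the formula $x\otimes u\mapsto(x,x)\otimes u$ defines a bimodule map $\Delta_F:T_F\to T_F\otimes_ST_F$, natural in $F$. Under the identification of Lemma 3(a),
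$$\phi\psi=\mu\circ(\phi\otimes_S^{\mathbf L}\psi)\circ\Delta_F.\tag{6}$$
Indeed, let $Y\to D_F$ be a projective resolution, choose a diagonal $Y\to Y\otimes_AY$, and put $\widetilde Y=S\otimes_AY\otimes_AS$. The composite $Y\to Y\otimes_AY\to\widetilde Y\otimes_S\widetilde Y$ extends to an $S^e$-linear chain map on $\widetilde Y$ that lifts $\Delta_F$.

By (6), the morphisms of $\mathcal L$ preserve these products. For $c\in C^p(\mathcal H_M^q)$, $c'\in C^{p'}(\mathcal H_N^{q'})$ and $\sigma=(g_0=1,g_1,\dots,g_{p+p'})$, define
$$(c\smile c')(\sigma)=(-1)^{qp'}\,\bigl(1_*c(\sigma')\bigr)\,\bigl((g_p)_*c'(\sigma'')\bigr).\tag{7}$$
Here $\sigma'=(g_0,\dots,g_p)$ and $\sigma''=g_p^{-1}(g_p,\dots,g_{p+p'})$. The stars denote the maps induced by the indicated morphisms into $|\sigma|$.

### Proof of Theorem A(3)

Lemma 3(b) gives
$$P_a\otimes_SP_b\cong\bigoplus_{\tau\in G^{a+1},\ \rho\in G^{b+1}}(\tau,\rho)\otimes D_{|\tau|}D_{|\rho|}S,$$
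and the higher Tor groups vanish. These identifications respect the faces, because (5) is natural. Hence the Alexander–Whitney formula
$$\Delta\bigl((x_0,\dots,x_n)\otimes u\bigr)=\sum_{i=0}^n\bigl((x_0,\dots,x_i),(x_i,\dots,x_n)\bigr)\otimes u$$
defines a chain map of bimodules $\Delta:P\to P\otimes_SP$ over the identity of $S$.

Choose a projective Cartan–Eilenberg resolution $Q_{p,\bullet}\to P_p$. Let $Q$ be its total complex, with differential $d^h+(-1)^pd^v$, and let $\epsilon:Q\to P$ be the augmentation. Filter $P$ and $Q$ increasingly by $p$, and give their tensor squares the product filtrations.

The map $\epsilon\otimes\epsilon$ is surjective on each filtration step. By the vanishing of Tor, it is a quasi-isomorphism on each graded piece. Therefore each complex
$$Z_p=\ker\bigl(\mathrm{Fil}_p(Q\otimes_SQ)\to\mathrm{Fil}_p(P\otimes_SP)\bigr)$$
is acyclic.

We construct a filtered chain map $\widetilde\Delta:Q\to Q\otimes_SQ$ with $(\epsilon\otimes\epsilon)\widetilde\Delta=\Delta\epsilon$, by induction on total degree. On $Q_{p,q}$, choose a lift $f$ of $\Delta\epsilon$ with values in $\mathrm{Fil}_p(Q\otimes_SQ)$. Then $\widetilde\Delta d-df$ takes values in the cycles of $Z_p$. By acyclicity and projectivity, it equals $dz$ for some $z:Q_{p,q}\to Z_p$. Set $\widetilde\Delta=f+z$ on $Q_{p,q}$.

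The filtered complex $\operatorname{Hom}_{S^e}(Q,M)$ also yields (2). Indeed, it and $\operatorname{Hom}_{S^e}(P,\mathcal I)$ both map to $\operatorname{Hom}_{S^e}(Q,\mathcal I)$ by filtered maps that are isomorphisms on $E_1$.

Now $(\phi,\psi)\mapsto\mu(\phi\otimes\psi)\widetilde\Delta$ is a pairing of filtered cochain complexes. It therefore induces a pairing of spectral sequences, with the Leibniz rule for every $d_r$. Since $Q$ is a projective resolution of $S$ and $\widetilde\Delta$ is a diagonal, the pairing on the abutment is the Hochschild cup product.

It remains to identify the pairing on $E_1$. The $(p,p')$ component of $\operatorname{gr}\widetilde\Delta$ lifts the component $P_{p+p'}\to P_p\otimes_SP_{p'}$ of $\Delta$. Here we use the isomorphism
$$Q_{p,\bullet}[p]\otimes_SQ_{p',\bullet}[p']\cong(Q_{p,\bullet}\otimes_SQ_{p',\bullet})[p+p'],$$
which contributes the sign $(-1)^{qp'}$. On the summand $T_{|\sigma|}$, that component of $\Delta$ equals $(T(1)\otimes T(g_p))\Delta_{|\sigma|}$. By (6), the pairing on $E_1$ is therefore (7), and it induces the pairing on $E_2$.

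For $M=N=L=S$, the product (7) is associative. Its unit is the inclusion $A\to S$, which is a permanent cycle. So all later pages are associative unital algebras. ∎

## 5. The partial cohomological dimension

For a group $\Gamma$ and a $\Gamma$-set $\Omega$, put
$$C(\Omega)=K[x_\omega:\omega\in\Omega]/(x_\omega^2-x_\omega),\qquad R(\Gamma,\Omega)=C(\Omega)\rtimes\Gamma.$$
The second algebra is an ordinary skew group algebra. It has the $K$-basis $x_Fg$, where $F\subseteq\Omega$ is finite, $x_F=\prod_{\omega\in F}x_\omega$ and $g\in\Gamma$. We always regard $K$ as the $R(\Gamma,\Omega)$-module on which $\Gamma$ acts trivially and every $x_\omega$ acts as zero.

**Lemma 5.** *Let $\Omega=\Omega'\sqcup\Omega''$ be a $\Gamma$-invariant decomposition, and let $c:\Omega''\to\{0,1\}$ be $\Gamma$-invariant. Put $R=R(\Gamma,\Omega)$ and $R'=R(\Gamma,\Omega')$. Let $R\to R'$ be the retraction sending $x_\omega$ to $c(\omega)$ for $\omega\in\Omega''$.*

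*Then $R'$ is flat over $R$ on both sides. The module $R'\otimes_RK$ is $K$ if $c\equiv0$, and is zero otherwise. For an $R$-module $N$ and an $R'$-module $W$,*
$$\operatorname{Ext}^*_R(N,W)=\operatorname{Ext}^*_{R'}(R'\otimes_RN,W),\qquad \operatorname{pd}_{R'}(R'\otimes_RN)\le\operatorname{pd}_RN.$$

*Proof.* The kernel of $R\to R'$ is $\mathfrak aR=R\mathfrak a$, where $\mathfrak a$ is the invariant ideal of $C(\Omega)$ generated by the elements $x_\omega-c(\omega)$. Up to sign, these elements are commuting idempotents. Thus the kernel is a directed union of summands $fR$, and also of summands $Rf$, with $f$ idempotent. So on each side, $R'$ is a direct limit of projective modules. The remaining assertions follow directly. ∎

The next lemma uses the Bernoulli description of the partial group algebra, which goes back to [E].

**Lemma 6.** *Let $R=R(G,G)$ and $C=C(G)$, where $G$ acts on itself by left translation. Let $I$ be the ideal of $C$ generated by all the $x_g$, regarded as an $R$-module. Then $\operatorname{cd}_K^{\rm par}G=\operatorname{pd}_RI$.*

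*Proof.* Put $\varepsilon=x_1$. The algebra $\varepsilon R\varepsilon$ has the basis $x_Fg$ with $\{1,g\}\subseteq F$. The elements $\varepsilon g\varepsilon=x_1x_gg$ satisfy the defining relations of $\Lambda$. The resulting map $\Lambda\to\varepsilon R\varepsilon$ sends the spanning family $e_F[g]$, with $\{1,g\}\subseteq F$, to this basis. Hence it is an isomorphism.

This isomorphism identifies the module $B$ with $\varepsilon I=\varepsilon C$. Indeed, $\varepsilon g\varepsilon\cdot x_F=x_1x_{gF}$ for $1\in F$, in agreement with $[g]e_F[g^{-1}]=e_{gF}$.

Let $\mathcal M$ be the category of $R$-modules in which every element is fixed by some idempotent of $I$. It is closed under submodules, quotients and direct sums, and it contains $I$ and $R\varepsilon$. Each $N\in\mathcal M$ satisfies $N=\sum_gx_gN=R\varepsilon N$. Thus $R\varepsilon$ is a finitely generated projective generator of $\mathcal M$, and $N\mapsto\varepsilon N$ is an equivalence $\mathcal M\simeq\Lambda\text{-Mod}$.

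The projective objects of $\mathcal M$ are the summands of direct sums of copies of $R\varepsilon$. These are exactly the objects of $\mathcal M$ that are projective over $R$. Hence $\operatorname{pd}_\Lambda B=\operatorname{pd}_RI$. ∎

The main step is the following lower bound. For the trivial group it is Pierce's bound for free Boolean algebras [P]. The induction on cardinality follows the method of Pierce and Osofsky [P, O2].

**Proposition 7.** *Let $\Gamma$ be a countable group, and suppose that $H_k(\Gamma,V)\ne0$ for some right $K\Gamma$-module $V$. For a set $J$, put $R_J=R(\Gamma,\Gamma\times J)$, with $\Gamma$ acting on the first factor. If $m\geq0$ is an integer and $|J|\ge\aleph_m$, then*
$$\operatorname{pd}_{R_J}K\ge k+m+1.$$

*Proof.* Write $R=R_J$. We argue by induction on $m$.

**The case $m=0$.** Put $E=\mathbb Q/\mathbb Z$ and $W=\operatorname{Hom}_{\mathbb Z}(V,E)$. Then
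$$H^k(\Gamma,W)=\operatorname{Hom}_{\mathbb Z}(H_k(\Gamma,V),E)\ne0.$$

For $j\in J$, let $W_j$ be $W$ with $x_{(g,i)}$ acting as the scalar $\delta_{ij}$. Lemma 5, with $\Omega'=\varnothing$, gives $\operatorname{Ext}^*_R(K,W_j)=0$. Hence $\operatorname{Ext}_R^*(K,\prod_jW_j)=0$.

The element $x_{(g,i)}$ acts on $\prod_jW_j$ as the projection onto the $i$th factor. It therefore acts as zero on
$$\overline W=\prod_jW_j\Big/\bigoplus_jW_j.$$
The long exact sequence and Lemma 5 now give
$$\operatorname{Ext}_R^{k+1}\Bigl(K,\bigoplus_jW_j\Bigr)\cong\operatorname{Ext}^k_R(K,\overline W)\cong H^k(\Gamma,\overline W).$$

Since $J$ is infinite, the diagonal $E\to E^J/E^{(J)}$ is injective. It has a retraction $\lambda$, because $E$ is an injective abelian group. The formula
$$(w_j)_j\longmapsto\bigl(v\mapsto\lambda((w_j(v))_j)\bigr)$$
defines a $K\Gamma$-linear retraction of the diagonal $W\to\overline W$. So $H^k(\Gamma,\overline W)\ne0$, and $\operatorname{pd}_RK\ge k+1$.

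**The inductive step.** Let $m\ge1$. We may assume that $d=\operatorname{pd}_RK$ is finite. By the first case, $d\ge1$.

Let $X=X(J)$ be the bar resolution of $K$, with $X_i(J)=R_J^{\otimes(i+1)}$. The module $X_i(J)$ has an $R_J$-basis $\mathcal B_i(J)$ consisting of the tensors $1\otimes b_1\otimes\dots\otimes b_i$, where the $b_l$ are standard basis elements of $R_J$.

The cokernel of $\partial:X_{d+1}\to X_d$ is projective. So the image of $\partial$ is a projective direct summand of $X_d$, and there is an $R$-linear map $s:X_d\to X_{d+1}$ with
$$\partial s\partial=\partial.$$

We claim that there is $J'\subseteq J$ with
$$|J'|=\aleph_{m-1},\qquad s(\mathcal B_d(J'))\subseteq X_{d+1}(J').$$
Start with any subset $J_0$ of cardinality $\aleph_{m-1}$. Since $\Gamma$ is countable, $|\mathcal B_d(J_0)|\le\aleph_{m-1}$. Each element of $X_{d+1}$ involves only finitely many indices from $J$. So there is $J_1\supseteq J_0$ of the same cardinality with $s(\mathcal B_d(J_0))\subseteq X_{d+1}(J_1)$. Iterate, and take $J'=\bigcup_lJ_l$. This proves the claim. Note that $J'\ne J$.

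Put $R'=R_{J'}$ and $X'=R\otimes_{R'}X(J')$. This is the subcomplex of $X$ spanned over $R$ by the sets $\mathcal B_i(J')$. It resolves $R\otimes_{R'}K$, because $R$ is a free right $R'$-module.

The quotient $\overline X=X/X'$ is a complex of free modules with $\overline X_0=0$. By the long exact homology sequence, $\cdots\to\overline X_2\to\overline X_1$ is a free resolution of the module $N$ defined by
$$0\to N\to R\otimes_{R'}K\to K\to0.\tag{8}$$
By the choice of $J'$, the map $s$ descends to $\overline X$, where it still satisfies $\partial s\partial=\partial$. Hence the cokernel of $\overline X_{d+1}\to\overline X_d$ is projective. Therefore
$$\operatorname{pd}_RN\le d-1.$$

Now use the flat retraction $R\to R'$ sending $x_{(g,j)}$ to $1$ for all $j\notin J'$. Applying $R'\otimes_R-$ to (8) turns the middle term into $K$. It kills the right-hand term, since $J'\ne J$. Thus $R'\otimes_RN\cong K$. The inductive hypothesis and Lemma 5 give
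$$k+m\le\operatorname{pd}_{R'}K\le\operatorname{pd}_RN\le d-1.\qquad∎$$

### Proof of Theorem B(1)

Keep the notation of Lemma 6, and consider the exact sequence
$$0\to I\to C\to K\to0.\tag{9}$$
We have $C=R\otimes_{KG}K$, and $R$ is free over $KG$. So $\operatorname{pd}_RC\le\operatorname{cd}_KG$.

Apply to (9) the flat base change $R\to KG$ sending every $x_g$ to $1$. This gives $KG\otimes_RI\cong K$. By Lemma 5,
$$\operatorname{pd}_RC\le\operatorname{cd}_KG\le\operatorname{pd}_RI.\tag{10}$$

**Upper bound.** We may assume that $k=\operatorname{hd}_KG$ and $n=\nu(G)$ are finite. We use the following theorem of Jensen and Osofsky [Je, O1]:

> Over any ring, a flat module presented by at most $\aleph_n$ generators and at most $\aleph_n$ relations has projective dimension at most $n+1$.

The map $R\to KG$ sending every $x_g$ to $0$ is flat by Lemma 5. Hence $K$ has flat dimension at most $k$ over $R$. The terms of its bar resolution are free of rank at most $\aleph_n$. So its $k$th syzygy is flat and $\aleph_n$-presented, and $\operatorname{pd}_RK\le k+n+1$. From (9) and (10),
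$$\operatorname{pd}_RI\le\max\{\operatorname{pd}_RC,\ \operatorname{pd}_RK-1\}\le\max\{\operatorname{cd}_KG,\ k+n\}.$$

**Lower bound.** If $G$ is countable, then $w=\operatorname{cd}_KG$, and (10) suffices.

Let $G$ be uncountable, and choose nonnegative integers $k\le\operatorname{hd}_KG$ and $m\le\nu(G)$. There is a module $V$ with $H_k(G,V)\ne0$. Group homology commutes with directed unions, so $H_k(\Gamma,V)\ne0$ for some finitely generated subgroup $\Gamma$.

As a $\Gamma$-set, $G\cong\Gamma\times J$ with $|J|=|G|\ge\aleph_m$. The algebra $R$ is free over its subalgebra $R(\Gamma,G)\cong R_J$. Restriction and Proposition 7 give
$$\operatorname{pd}_RK\ge k+m+1.$$
By (9) and (10), $\operatorname{pd}_RK\le\operatorname{pd}_RI+1$. Hence $\operatorname{pd}_RI\ge k+m$. Taking the supremum over $k$ and $m$, and using (10) again, gives $\operatorname{pd}_RI\ge w$.

Lemma 6 now yields $\operatorname{cd}^{\rm par}_KG=w$. The assertions about (1) follow, since $d_r$ raises $p$ by $r$. ∎

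## 6. Sharpness: proof of Theorem B(2)

Fix a $\Lambda$-module $V$ and an integer $r\ge2$. Let $\Pi$ be the path algebra of
$$0\to1\to\dots\to r-1$$
modulo the paths of length two. Its left modules are the cochain complexes concentrated in degrees $0,\dots,r-1$.

Let $f_i$ be the vertex idempotents, and let $L$ be the complex consisting of $K$ in degree $0$. There is a projective resolution
$$0\to\Pi f_{r-1}\to\dots\to\Pi f_0\to L\to0.$$
For every $\Pi$-module $Z$, the complex $\operatorname{Hom}_\Pi(\Pi f_\bullet,Z)$ is $Z$ itself.

Let $G$ act partially on $A=B\otimes\Pi$ through the first factor. This action is unital, and
$$S=A\rtimes G=\Lambda\otimes\Pi.$$
Let $Z=(Z^0\to\dots\to Z^{r-1})$ consist of the first $r$ terms of an injective $\Lambda$-resolution of $V$. Then $Z$ and $U=B\otimes L$ are left $S$-modules. Put $M=\operatorname{Hom}_K(U,Z)$. Since $U$ is $K$-free,
$$HH^*(A,M)=\operatorname{Ext}^*_A(U,Z),\qquad HH^*(S,M)=\operatorname{Ext}_S^*(U,Z).$$

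The projective $A$-resolution $B\otimes\Pi f_\bullet$ of $U$ gives $HH^q(A,M)=H^q(Z)$. This vanishes unless $q=0$ or $q=r-1$. For $q=0$, evaluation at $1$ identifies $M^A=\operatorname{Hom}_B(B,V)$ with $V$. The identification is $\Lambda$-linear, because
$$([g]\phi)(1)=[g]\phi(e_{g^{-1}})=[g]\phi(1).$$
Hence $E_2^{p,0}=H^p_{\rm par}(G,V)$ for all $p$. Since $\operatorname{pd}_\Lambda B=w$, for each integer $0\le p\le w$ this group is nonzero for a suitable $V$. This proves the assertion about columns.

The projective $S$-resolution $\mathbb B\otimes\Pi f_\bullet$ of $U$ shows that $HH^*(S,M)$ is the total cohomology of $\operatorname{Hom}_\Lambda(\mathbb B,Z)$. Each $Z^i$ is injective, so this equals $H^*(\operatorname{Hom}_\Lambda(B,Z))$. In particular, $HH^r(S,M)=0$.

If $r\le w$, choose $V$ with $H^r_{\rm par}(G,V)\ne0$. Then $E_2^{r,0}\ne0$ and $E_\infty^{r,0}=0$. Only rows $0$ and $r-1$ can be nonzero, so
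$$d_r:E_r^{0,r-1}\to E_r^{r,0}$$
is nonzero. ∎
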